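\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PT}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\PH}{\mathsf{PH}}
\newcommand{\SP}{\#\mathsf{P}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\bits}{\{0,1\}}

\title{NP-Complete Problems Whose Counting Versions\\ Are Not \#P-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Valiant and Vazirani asked whether counting the solutions of an $\NP$-complete problem must be $\SP$-complete. We prove that the answer is no, provided that the polynomial hierarchy does not collapse and $\NP$ does not have p-measure zero (Lutz's measure hypothesis). The counterexample can be taken to be {\sc 3Sat}, with satisfying assignments as its solutions, on a polynomial time recognizable class of planar formulas.

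The basic construction is unconditional. Given one random string for each input length, it changes the witnesses of any $\NP$ language so that, on every input, their number is zero or a power of two and can be found with $O(\log n)$ queries to $\NP$. It follows that the answer is also no
\begin{enumerate}
\item[(i)] when solutions are verified by polynomial size circuits, assuming only that the polynomial hierarchy does not collapse, and
\item[(ii)] relative to a random oracle, with no assumption.
\end{enumerate}
\end{abstract}

\noindent{\bf Key words.} counting problems, $\SP$-complete, $\NP$-complete, planar {\sc 3Sat}, witness isolation, resource-bounded measure

\smallskip
\noindent{\bf AMS subject classifications.} 68Q15, 68Q17

\section{Introduction}

Since the work of Simon \cite{Si77} and Valiant \cite{Va79}, the counting versions of $\NP$-complete problems have been proved $\SP$-complete one after another, usually by making the reduction for the decision problem preserve the number of solutions. Hunt, Marathe, Radhakrishnan and Stearns \cite{HMRS98} did this for many planar problems. They point out that such work cannot be replaced by an appeal to $\NP$-hardness, and they recall the following question of Valiant and Vazirani \cite{VV86}. Are the counting versions of all $\NP$-complete problems polynomial time interreducible? In other words, does $\NP$-completeness imply $\SP$-completeness?

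Most of the evidence has pointed to a positive answer. Livne \cite{Li09} gave general sufficient conditions for $\SP$-completeness. The dichotomy theorems for counting, including recent planar ones \cite{Bu13,LM26}, contain no counterexample, since every problem they cover is either easy or $\SP$-hard. In the other direction, Fischer, Hemaspaandra and Torenvliet \cite{FHT97} obtained a counterexample from the assumption $\NP=\mathsf{FewP}$, together with $\PT\ne\PT^{\SP}$. That assumption says that every $\NP$ language can be given polynomially few witnesses, and it is not generally believed. We know of no earlier counterexample under hypotheses that are believed. In this paper we show that, under two established hardness hypotheses,
\begin{quote}
{\bf there is an $\NP$-complete problem whose counting version is not $\SP$-hard, even under Turing reductions and even though all its instances are planar formulas.}
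\end{quote}
Our results are as follows.
\begin{enumerate}
\item Every $\NP$ language has witnesses, verifiable in polynomial time with the help of a string called a \emph{seed}, whose number is always zero or a power of two. All but an exponentially small fraction of the seeds work for all inputs of a given length at once. The number of witnesses can be computed from the seed with $O(\log n)$ queries to $\NP$ (Theorem~\ref{thm:basic} and Corollary~\ref{cor:advice}).

\item Suppose that $\NP$ does not have p-measure zero. Then every $\NP$ language has witnesses, verifiable in polynomial time with no advice, whose number is computable in $\FP^{\NP}/\poly$. This counting problem is not $\SP$-hard unless $\PH=\Sigma_3^p$ (Theorem~\ref{thm:main}).

\item Under the same hypothesis there is a polynomial time recognizable class of planar 3CNF formulas on which satisfiability is $\NP$-complete, and on which counting satisfying assignments is not $\SP$-hard unless $\PH=\Sigma_3^p$ (Theorem~\ref{thm:planar}).

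\item If the seeds can be constructed in polynomial time, then the counting versions of $\NP$-complete problems realize \emph{every} polynomial time Turing degree of an $\NP$-hard $\SP$ function (Theorem~\ref{thm:degrees}).
\end{enumerate}
Table~\ref{tab} summarizes the negative answers. Some separation has to be assumed, because the answer is yes if $\PT^{\SP}=\PT^{\NP}$. We do not know how to obtain a uniform counterexample from non-collapse of $\PH$ alone. The additional hypothesis in result~2 is the one from which Lutz and Mayordomo \cite{LM96} separated Cook completeness from Karp completeness for $\NP$. Both of our hypotheses hold relative to a random oracle \cite{KM96,HRST17}.

\begin{table}[ht]
\centering
\begin{tabular}{||l|l|l|l||}
\hline
Hypothesis & Verifier & Counting version in & Not $\SP$-hard unless\\
\hline
none & $\PT/\poly$ & $\FP^{\NP}/\poly$ & $\PH=\Sigma_3^p$\\
measure hypothesis & $\PT$ & $\FP^{\NP}/\poly$ & $\PH=\Sigma_3^p$\\
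explicit good seeds & $\PT$ & $\FP^{\NP[O(\log n)]}$ & $\PT^{\SP}=\PT^{\NP}$\\
random oracle $A$ & $\PT^A$ & $\FP^{\NP^A[O(\log n)]}$ & (never, with probability 1)\\
\hline
\end{tabular}
\caption{Witness relations for an $\NP$-complete language obtained in this paper.}\label{tab}
\end{table}

The construction starts from hashing, as in \cite{VV86}. Hashing gives a chain of subsets of the solutions whose last nonempty member is small. The verifier cannot tell which member is last, so it must accept witnesses from the large members too, and their sizes are hard to compute. We arrange for an element of a later set to \emph{reverse the verifier's decision} on everything that comes earlier. The earlier sets then contribute a fixed power of two, whatever they contain.

Several ingredients come from earlier work. Highly independent hashing that makes cells small is used in \cite{BGP00}, and a union bound over all small circuits in \cite{TV00}. Counting subsets of a small witness set is the method of Cai and Hemachandra \cite{CH90}. Borchert, Hemaspaandra and Rothe \cite{BHR00} use it to give $\mathsf{FewP}$ languages a power of two as their number of witnesses. Testing emptiness by a product of signed counts is due to Toda and Ogiwara \cite{TO92} and Tarui \cite{Ta93}. The idea of certifying almost all members of a random $\NP$ set comes from Impagliazzo and Moser \cite{IM09}. Our contribution is to cancel the large sets inside $\SP$, where subtraction is not available and the count must vanish on negative instances.

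Section~\ref{sec:def} gives definitions and the known results that we use. Section~\ref{sec:basic} contains the basic construction, and \S\ref{sec:uniform} removes the advice. Section~\ref{sec:planar} treats planar formulas. Section~\ref{sec:range} describes which counting versions can occur, and \S\ref{sec:concl} lists open problems.

\section{Definitions and preliminaries}\label{sec:def}

\begin{definition}
A \emph{witness relation} is a polynomial time decidable set $R$ of pairs $(x,w)$ of binary strings in which $|w|$ is bounded by a polynomial in $|x|$. We write $\#R(x)$ for the number of $w$ with $(x,w)\in R$, and $L(R)=\{x:\#R(x)>0\}$. The class $\SP$ consists of the functions $\#R$. We call $R$ \emph{$\NP$-complete} if $L(R)$ is $\NP$-complete under many-one reductions. A \emph{nonuniform} witness relation is defined in the same way, except that it is decided in $\PT/\poly$.
\end{definition}

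\begin{definition}
A function $f$ is \emph{$\SP$-hard} if $\SP\subseteq\FP^f$.
\end{definition}

A function that is not $\SP$-hard in this sense is not hard under parsimonious or weakly parsimonious reductions either.

\begin{definition}
A relation $R$ is \emph{faithful} to a witness relation $R_0$ if $L(R)=L(R_0)$ and a polynomial time algorithm turns any $R$-witness of $x$ into an $R_0$-witness of $x$.
\end{definition}

\begin{definition}
Fix an encoding of Boolean circuits that allows padding. An \emph{$m$-circuit} is a string $C$ of length $m$, read as a circuit with at most $m$ inputs. The set $\Sol(C)\subseteq\bits^m$ consists of its satisfying assignments, each padded with zeros to length $m$. If $C$ is not a valid encoding, then $\Sol(C)=\emptyset$.
\end{definition}

For every witness relation $R_0$ there is a polynomial time map $x\mapsto C_x$ such that the elements of $\Sol(C_x)$ encode the witnesses of $x$. By padding, we may assume that $|C_x|$ depends only on $|x|$ and exceeds any prescribed constant. So it is enough to construct witnesses for the satisfiability of $m$-circuits, for all large $m$.

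\begin{definition}[\cite{Lu92}]
A \emph{martingale} is a function $d:\bits^*\to\mathbb{Q}_{\ge0}$ with $d(w)=(d(w0)+d(w1))/2$. Identify a language with its characteristic sequence, listing strings by length and then lexicographically. The martingale \emph{succeeds} on a language if it is unbounded on the prefixes of that sequence. The \emph{measure hypothesis} states that $\NP$ does not have p-measure zero: no polynomial time computable martingale succeeds on every language in $\NP$.
\end{definition}

We use the following known results.

\begin{theorem}[{\cite[Lemma 2.3]{BR94}}]\label{thm:BR}
Let $t\ge4$ be even. Let $X$ be a sum of $t$-wise independent random variables with values in $[0,1]$, and let $\mu$ be its mean. For every $A>0$,
\[
\Pr\big[\,|X-\mu|\ge A\,\big]\le 8\left(\frac{t\mu+t^2}{A^2}\right)^{t/2}.
\]
\end{theorem}

\begin{theorem}[{\cite[\S3]{HMRS98}, using the crossover box of \cite{Li82}}]\label{thm:HMRS}
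A polynomial time algorithm transforms any 3CNF formula into a planar 3CNF formula with the same number of satisfying assignments.
\end{theorem}

Here clauses have at most three literals, and a formula is planar if its variable--clause incidence graph is planar.

\begin{lemma}\label{lem:collapse}
If a $\SP$-hard function is in $\FP^{\NP}/\poly$, then $\PH=\Sigma_3^p$.
\end{lemma}
\begin{proof}
By Toda's theorem \cite{To91}, $\Sigma_2^p\subseteq\PT^{\SP}$, so $\Sigma_2^p\subseteq\PT^{\NP}/\poly$. Apply the Karp--Lipton theorem \cite{KL80} relative to an oracle for {\sc Sat}.
\end{proof}

The same proof applies to hardness under nonuniform Turing reductions, and to hardness for $\Sigma_2^p$ in place of $\SP$.

\section{The basic counting problem}\label{sec:basic}

For $m\ge2$ put
\[
t=2m^4,\qquad N=tm=2m^5,\qquad B=32t,\qquad a=B(m+1).
\]
We write $N(m)$ when the dependence on $m$ matters. Identify $\bits^m$ with the field of order $2^m$, a representation of which can be found in polynomial time \cite{Sh90}.

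\begin{definition}
An \emph{$m$-seed} is a string $s\in\bits^N$, read as the list of coefficients of a polynomial $h_s$ of degree less than $t$ over this field. For an $m$-circuit $C$ and $0\le\ell\le m$, let
\[
S_\ell(C,s)=\{x\in\Sol(C): h_s(x)\text{ begins with $\ell$ zeros}\}.
\]
Thus $\Sol(C)=S_0\supseteq S_1\supseteq\dots\supseteq S_m$. The seed is \emph{good} if, for every satisfiable $m$-circuit $C$, the last nonempty set in this chain has at most $B$ elements.
\end{definition}

\begin{lemma}\label{lem:good}
The fraction of $m$-seeds that are not good is at most $2^{m+3-t}$, which is less than $2^{-m}$.
\end{lemma}
\begin{proof}
Fix $C$ and choose $s$ uniformly at random. If $|\Sol(C)|\le B$ there is nothing to prove. Otherwise choose $\ell$ so that $\mu=2^{-\ell}|\Sol(C)|$ satisfies $B/4<\mu\le B/2$. Then $\ell\le m$, because $|\Sol(C)|\le 2^m$ and $B\ge4$.

The values $h_s(x)$ are uniform and $t$-wise independent. So $|S_\ell|$ is a sum of $t$-wise independent indicator variables, with mean $\mu>8t$. By Theorem~\ref{thm:BR},
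\[
\Pr\big[\,\big||S_\ell|-\mu\big|\ge\mu\,\big]\le 8\left(\tfrac18+\tfrac1{64}\right)^{t/2}\le 2^{3-t}.
\]
Outside this event $1\le|S_\ell|\le B$. The last nonempty set is then a subset of $S_\ell$ and has at most $B$ elements. Take a union bound over the $2^m$ circuits.
\end{proof}

A set of at most $B$ strings of length $m$ is encoded by listing its elements in increasing order, each preceded by a 1, and then padding with zeros to length $a$. Each such set, including the empty set, has exactly one code. A \emph{block} is an arbitrary string of length $a$. Given $C$ and $s$, a block is \emph{valid at level $\ell$} if it is the code of a subset of $S_\ell(C,s)$. Validity can be checked in polynomial time.

\begin{definition}\label{def:R}
The relation $R_s$ is defined on $m$-circuits $C$ and sequences of blocks $w=(w_0,\dots,w_m)$ as follows. Read the blocks in the order $w_m,w_{m-1},\dots,w_0$, and stop at the first $w_\ell$ that is not valid at level $\ell$, if there is one. Accept if the total number of elements listed in the valid blocks that were read is odd.
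\end{definition}

\begin{theorem}\label{thm:basic}
Let $C$ be an $m$-circuit and $s$ an $m$-seed.
\begin{enumerate}
\item[(1)] We have $\#R_s(C)>0$ if and only if $C$ is satisfiable, and every accepted sequence lists a satisfying assignment.
\item[(2)] Suppose that $s$ is good and $C$ is satisfiable. Let $S_\ell$ be the last nonempty set and let $c=|S_\ell|$. Then
\[
\#R_s(C)=2^{a\ell+c-1}.
\]
\item[(3)] If $s$ is good, then $\#R_s(C)$ can be computed from $C$ and $s$ in polynomial time with $O(\log m)$ queries to $\NP$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) An accepted sequence has a nonempty valid block, and the elements of that block satisfy $C$. Conversely, let $x\in\Sol(C)$. The sequence in which $w_0$ encodes $\{x\}$ and all other blocks encode $\emptyset$ is accepted.

(2) At each level above $\ell$, the only valid block is the code of $\emptyset$. If any of $w_m,\dots,w_\ell$ is invalid, then the total is $0$ and $w$ is rejected. So consider the set $W$ of sequences in which $w_m,\dots,w_\ell$ are all valid. Since $c\le B$, there are $2^c$ choices for $w_\ell$. The $\ell$ blocks $w_0,\dots,w_{\ell-1}$ are arbitrary. Hence $|W|=2^{a\ell+c}$.

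Fix $x\in S_\ell$, and add $x$ to the set encoded by $w_\ell$ or remove it from that set. This is an involution on $W$. It does not change which blocks are read, and it changes the total by one. So exactly half of $W$ is accepted.

(3) For $j\le B$, the statement $|S_i(C,s)|\ge j$ is an $\NP$ statement. Find $\ell$, and then $c$, by binary search.
\end{proof}

\begin{corollary}\label{cor:advice}
For every witness relation $R_0$ there is a nonuniform witness relation $R$, faithful to $R_0$, such that $\#R$ is in $\FP^{\NP}/\poly$ and all its nonzero values are powers of two. The function $\#R$ is not $\SP$-hard unless $\PH=\Sigma_3^p$.
\end{corollary}
\begin{proof}
Take a good seed for each length as advice. Apply Theorem~\ref{thm:basic} to $C_x$, and then Lemma~\ref{lem:collapse}.
\end{proof}

Compare this with isolation of a \emph{single} witness. An efficient procedure that prunes the witnesses to one, with success probability above $2/3$, would imply $\NP\subseteq\PT/\poly$ \cite{DKMW13}. The procedure above fails with exponentially small probability, and this is why one seed can serve all inputs.

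\section{Uniform witness relations}\label{sec:uniform}

\subsection{Overview of the proofs}

If good seeds can be computed, the advice disappears at once; this case is treated in \S\ref{sec:explicit}. The measure hypothesis gives less. It supplies a good seed whose bits record membership in an $\NP$ language. A witness can certify the ones of this seed but not its zeros. So the verifier will also be offered exponentially many false seeds, in which some ones have been left out, and their contributions must be cancelled exactly.

In \S\ref{sec:last} we build a $\SP$ function that counts only the last nonempty set of a list, however large that set is. Ordering the candidate seeds by their number of ones then singles out the true seed. This function needs a second, longer seed, but its value is the same for every good choice of that seed. In \S\ref{sec:measure} we arrange that all the choices the verifier accepts are good.

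\subsection{Explicit seeds and random oracles}\label{sec:explicit}

Say that \emph{good seeds are explicit} if some polynomial time algorithm, given $1^m$, prints a good $m$-seed for all large $m$.

\begin{theorem}\label{thm:explicit}
Suppose that good seeds are explicit. Then for every witness relation $R_0$ there is a witness relation $R$, faithful to $R_0$, such that $\#R\in\FP^{\NP[O(\log n)]}$ and all nonzero values of $\#R$ are powers of two. In particular, all $\NP$-complete relations have $\SP$-hard counting versions if and only if $\PT^{\SP}=\PT^{\NP}$.
\end{theorem}
\begin{proof}
The first statement is Theorem~\ref{thm:basic}. For the second, take $R_0$ to be $\NP$-complete. If $\#R$ is $\SP$-hard, then $\PT^{\SP}=\PT^{\NP}$. Conversely, the counting version of any $\NP$-complete relation decides {\sc Sat}, so it is $\SP$-hard if $\PT^{\SP}=\PT^{\NP}$.
\end{proof}

In the notation of \cite{BHR00}, the first statement gives $\NP=\mathsf{EP}$. The hypothesis follows from a general assumption about time and space.

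\begin{proposition}
Suppose that for every $b$ there is a polynomial time algorithm that, given $1^n$ with $n$ large, prints a string of length $n$ that no program shorter than $n-n^{3/4}$ prints in space $n^b$. Then good seeds are explicit.
\end{proposition}
\begin{proof}
Goodness can be tested in polynomial space. So, for a fixed $b$, a seed that is not good can be printed in space $N^b$ from $m$ and its rank among such seeds. By Lemma~\ref{lem:good} this description has $N-2m^4+O(m)$ bits, which is less than $N-N^{3/4}$ for large $m$.
\end{proof}

\begin{theorem}\label{thm:oracle}
With probability one over a random oracle $A$, there is an $\NP^A$-complete witness relation, decidable in $\PT^A$, whose counting version is not $\SP^A$-hard.
\end{theorem}
\begin{proof}
Allow circuits to have oracle gates. An $m$-circuit queries only strings of length at most $m$. For large $m$, read the $m$-seed from the values of $A$ on the first $N(m)$ strings of length $m+1$. This seed is independent of the $2^m$ sets $\Sol(C)$, so the proof of Lemma~\ref{lem:good} applies. By the Borel--Cantelli lemma, with probability one all but finitely many of the seeds are good.

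Theorem~\ref{thm:basic} now gives an $\NP^A$-complete relation whose counting version is in $\FP^{\NP^A}$. With probability one $\PH^A$ is infinite \cite{HRST17}. Since Toda's theorem relativizes, $\SP^A\not\subseteq\FP^{\NP^A}$.
\end{proof}

\subsection{Counting the last nonempty set}\label{sec:last}

For an $m$-circuit $C$ and an $m$-seed $s$, define
\[
Z(C,s)=\prod_{\ell=0}^{m}\ \sum_{i=0}^{B}(-1)^i\binom{|S_\ell(C,s)|}{i}.
\]

\begin{lemma}\label{lem:Z}
The number $Z(C,s)$ is a sum, over the strings $w$ of length $a(m+1)$, of a polynomial time computable function of $(C,s,w)$ with values in $\{-1,0,1\}$. If $s$ is good, then $Z(C,s)=1$ when $C$ is unsatisfiable and $Z(C,s)=0$ when $C$ is satisfiable.
\end{lemma}
\begin{proof}
Give $w=(w_0,\dots,w_m)$ the value $0$ if some $w_\ell$ is invalid at level $\ell$. Otherwise give it the value $(-1)^k$, where $k$ is the total number of elements listed. These values add up to $Z(C,s)$. If $C$ is unsatisfiable, every factor of $Z$ is $1$. If $C$ is satisfiable and $s$ is good, some $S_\ell$ has size $c$ with $1\le c\le B$, and its factor is $(1-1)^c=0$.
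\end{proof}

For an $n$-circuit $D$ and $x\in\bits^n$, let $D^{<x}$ be a circuit that accepts the solutions of $D$ that lexicographically precede $x$. Fix a polynomial $M=M(n)\ge n$ such that $D$ and all the $D^{<x}$ can be written as $M$-circuits. Let $q$ be the length of the strings summed over in Lemma~\ref{lem:Z} for $M$-circuits.

\begin{lemma}\label{lem:last}
There is a $\SP$ function $\Phi(D_1,\dots,D_r;s)$, whose arguments are $n$-circuits $D_j$ and an $M$-seed $s$, with the following properties. Put $Q=q+n+r+1$.
\begin{enumerate}
\item[(1)] Every witness counted by $\Phi$ contains an index $j$ and a solution of $D_j$. In particular $\Phi=0$ if no $D_j$ is satisfiable.
\item[(2)] If $s$ is good and $D_j$ is the last satisfiable circuit in the list, then $\Phi=2^{Qj}\,|\Sol(D_j)|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $c_j=|\Sol(D_j)|$, $z_j=Z(D_j,s)$ and $g_j(x)=Z(D_j^{<x},s)$, with all circuits inside $Z$ written as $M$-circuits. Let $F_0=0$ and
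\[
F_j=\sum_{i=1}^{j}2^{Qi}c_i\prod_{i<k\le j}z_k ,
\qquad\text{so that}\qquad F_j=z_jF_{j-1}+2^{Qj}c_j .
\]
Define
\begin{equation}\label{eq:Phi}
\Phi=\sum_{j=1}^{r}\ \sum_{x\in\Sol(D_j)}\Big(2^{Qj}-g_j(x)\,F_{j-1}\Big).
\end{equation}

\smallskip\noindent{\bf Step 1: $\Phi$ is in $\SP$.}
Expand $g_j(x)F_{j-1}$, using the closed form of $F_{j-1}$ and Lemma~\ref{lem:Z}. The term with index $i\le j-1$ has $j-i$ factors of the form $Z(\cdot,s)$. It is therefore a sum of values in $\{-1,0,1\}$ indexed by the following data: a string of length $Qi$, a string of length $n$ (to count $c_i$), and $j-i$ strings of length $q$. Since $Q\ge q$, the number of indices for all $i$ together is at most
\[
\sum_{i<j}2^{Qi+n+q(j-i)}\le r\,2^{Q(j-1)+n+q}\le 2^{Qj-1}.
\]
Number these indices by strings $v$ of length $Qj-1$, one consecutive range for each $i$, and give unused strings the value $0$. We obtain a polynomial time computable function $\varepsilon_{j,x}(v)\in\{-1,0,1\}$ with $g_j(x)F_{j-1}=\sum_v\varepsilon_{j,x}(v)$. Hence
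\[
2^{Qj}-g_j(x)F_{j-1}=\sum_{v\in\bits^{Qj-1}}\big(2-\varepsilon_{j,x}(v)\big).
\]
So $\Phi$ counts the tuples $(j,x,v,k)$ with $x\in\Sol(D_j)$, $v\in\bits^{Qj-1}$ and $1\le k\le 2-\varepsilon_{j,x}(v)$. These tuples have polynomial length and are recognizable in polynomial time. This also proves (1).

\smallskip\noindent{\bf Step 2: the value of $\Phi$.}
Let $s$ be good. By Lemma~\ref{lem:Z}, for $x\in\Sol(D_j)$ we have $g_j(x)=1$ if $x$ is the first solution of $D_j$, and $g_j(x)=0$ otherwise. Therefore $\sum_{x\in\Sol(D_j)}g_j(x)=1-z_j$. The inner sum in \eqref{eq:Phi} is then
\[
2^{Qj}c_j-(1-z_j)F_{j-1}=F_j-F_{j-1},
\]
and so $\Phi=F_r$. Let $D_j$ be the last satisfiable circuit. In $F_r$, the terms with $i<j$ contain the factor $z_j=0$, and the terms with $i>j$ have $c_i=0$. The remaining term is $2^{Qj}c_j$, because $z_k=1$ for all $k>j$.
\end{proof}

\subsection{Seeds from the measure hypothesis}\label{sec:measure}

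\begin{definition}
An $m$-seed $s$ is \emph{robust} if its number of ones lies between $m^5-m^3$ and $m^5+m^3$, and every seed at Hamming distance at most $2m^3$ from $s$ is good.
\end{definition}

The next lemma is our only use of the measure hypothesis.

\begin{lemma}\label{lem:robust}
Assume the measure hypothesis. There is a language $T\in\NP$ such that, for all large $m$, the $m$-seed $s_m$ whose $i$th bit is $1$ exactly when $(1^m,i)\in T$ is robust.
\end{lemma}
\begin{proof}
Let $X_m$ be the set of $m$-seeds that are not robust. It contains the zero string. By Hoeffding's inequality and Lemma~\ref{lem:good},
\[
2^{-N}|X_m|\le 2e^{-m}+(N+1)^{2m^3}\,2^{m+3-2m^4}\le 2^{-m}
\]
for all $m\ge m_1$, where $m_1$ is a constant. Exhaustive search lists $X_m$ in time $2^{O(m^5)}$.

For a language $L$, let $s_m(L)$ be the sequence of its values on the first $N(m)$ strings of length $m^6$. With probabilities taken over a uniformly random language $L$, define
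\[
d_m(w)=\frac1{m(m+1)}\cdot\frac{\Pr[\,s_m(L)\in X_m\mid w\text{ is a prefix of }L\,]}{\Pr[\,s_m(L)\in X_m\,]},
\qquad d=\sum_{m\ge m_1}d_m .
\]
Each $d_m$ is a martingale. If $|w|<2^{m^6}$, then $w$ says nothing about strings of length $m^6$, and $d_m(w)=1/(m(m+1))$. These terms form a telescoping series. There are at most $\log_2|w|$ other terms, and each can be computed from the list of $X_m$ in time polynomial in $|w|$. So $d$ is a polynomial time computable martingale.

If $s_m(L)\in X_m$, then $d$ takes a value of at least $2^m/(m(m+1))$ on some prefix of $L$. Thus $d$ succeeds on every $L$ for which this happens infinitely often. By the measure hypothesis, some $L\in\NP$ has $s_m(L)\notin X_m$ for all large $m$. Let $T$ consist of the pairs $(1^m,i)$ such that $i\le N(m)$ and the $i$th string of length $m^6$ belongs to $L$.
\end{proof}

\begin{theorem}\label{thm:main}
Assume the measure hypothesis. For every witness relation $R_0$ there is a witness relation $R$, faithful to $R_0$, such that $\#R\in\FP^{\NP}/\poly$. Consequently, unless $\PH=\Sigma_3^p$, there is an $\NP$-complete witness relation whose counting version is not $\SP$-hard.
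\end{theorem}
\begin{proof}
Take $T$ and $s_m$ from Lemma~\ref{lem:robust}. Fix a witness relation for $T$ in which all witnesses for the pairs $(1^m,i)$ have the same length $p(m)$. A \emph{certificate} for an $m$-seed $\sigma$ is a list $u=(u_1,\dots,u_N)$ such that $u_i$ is a witness for $(1^m,i)\in T$ when $\sigma_i=1$, and $u_i=0^{p(m)}$ when $\sigma_i=0$. Certificates can be checked in polynomial time. A seed $\sigma$ has a certificate if and only if $\sigma\le s_m$ in every coordinate.

Let $C=C_x$ be an $m$-circuit, where $m$ is so large that $s_{m'}$ is robust for all $m'\ge m$.

\smallskip\noindent{\bf Step 1: a list of circuits.}
For $0\le j\le N$ and $0\le\ell\le m$, let $D_{j,\ell}$ be a circuit that accepts the triples $(\sigma,u,y)$ such that
\begin{enumerate}
\item[(i)] $\sigma$ is an $m$-seed with exactly $j$ ones,
\item[(ii)] $u$ is a certificate for $\sigma$, and
\item[(iii)] $y\in S_\ell(C,\sigma)$.
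\end{enumerate}
Write all of these as $n$-circuits, where $n\ge m$ is a polynomial in $m$. List them in lexicographic order of $(j,\ell)$, so that $D_{j,\ell}$ has position $j(m+1)+\ell+1$. Call the list $\mathcal D(C)$.

If $C$ is unsatisfiable, so is every circuit in the list. Suppose that $C$ is satisfiable, and let $j^*$ be the number of ones in $s_m$. No seed with more than $j^*$ ones has a certificate, and $s_m$ is the only seed with exactly $j^*$ ones that has one. Also $S_0(C,s_m)\ne\emptyset$. So the last satisfiable circuit is $D_{j^*,\ell^*}$, where $S_{\ell^*}(C,s_m)$ is the last nonempty set of the chain for $s_m$. Put $c^*=|S_{\ell^*}(C,s_m)|$. Since $s_m$ is good, $c^*\le B$. We have
\[
|\Sol(D_{j^*,\ell^*})|=\alpha_m\,c^*,
\]
where $\alpha_m\ge1$ is the number of certificates for $s_m$.

\smallskip\noindent{\bf Step 2: the second seed.}
Let $M=M(n)$ be as in \S\ref{sec:last}. Let $\mathcal U_m$ be the set of pairs $(\tau,u')$ such that $\tau$ is an $M$-seed with exactly $M^5-M^3$ ones and $u'$ is a certificate for $\tau$. Membership in $\mathcal U_m$ is decidable in polynomial time.

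The seed $s_M$ has at least $M^5-M^3$ ones, so $\mathcal U_m$ is nonempty. It has at most $M^5+M^3$ ones, and $\tau\le s_M$, so each $\tau$ occurring in $\mathcal U_m$ is within distance $2M^3$ of $s_M$. By robustness, every such $\tau$ is good.

\smallskip\noindent{\bf Step 3: the relation.}
An $R$-witness for $x$ consists of a pair $(\tau,u')\in\mathcal U_m$ and a witness counted by $\Phi(\mathcal D(C);\tau)$. This is a witness relation, and it uses no advice. By Lemma~\ref{lem:last}(1), each witness contains a solution of some $D_{j,\ell}$, and hence a solution of $C$. If $C$ is satisfiable, then Lemma~\ref{lem:last}(2) and Steps 1 and 2 give
\[
\#R(x)=\kappa_m\cdot 2^{Q\ell^*}\cdot c^*,
\qquad\text{where}\qquad
\kappa_m=|\mathcal U_m|\cdot\alpha_m\cdot 2^{Q(j^*(m+1)+1)}\ge1 .
\]
So $R$ is faithful to $R_0$.

\smallskip\noindent{\bf Step 4: the complexity of counting.}
The integer $\kappa_m$ has polynomially many bits and depends only on $m$. Take it and $s_m$ as advice. With an $\NP$ oracle, decide whether $C$ is satisfiable, and if so find $\ell^*$ and $c^*$ as in Theorem~\ref{thm:basic}(3). This shows that $\#R\in\FP^{\NP}/\poly$. The last statement of the theorem follows by taking $R_0$ to be $\NP$-complete and applying Lemma~\ref{lem:collapse}.
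\end{proof}

\section{Planar counting problems}\label{sec:planar}

So far we have kept the language and changed its witnesses. The parsimonious reduction of \cite{HMRS98} lets us keep the usual witnesses and restrict the instances instead.

\begin{theorem}\label{thm:planar}
Assume the measure hypothesis. There is a class $\mathcal C$ of planar 3CNF formulas such that
\begin{enumerate}
\item[(1)] membership in $\mathcal C$ is decidable in polynomial time,
\item[(2)] satisfiability of formulas in $\mathcal C$ is $\NP$-complete, and
\item[(3)] counting the satisfying assignments of formulas in $\mathcal C$ is in $\FP^{\NP}/\poly$, and hence is not $\SP$-hard unless $\PH=\Sigma_3^p$.
\end{enumerate}
If instead good seeds are explicit, there is a class satisfying (1) and (2) in which the number of satisfying assignments is always zero or a power of two and is computable in $\FP^{\NP[O(\log n)]}$.
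\end{theorem}
\begin{proof}
Let $R$ be an $\NP$-complete relation from Theorem~\ref{thm:main}, or from Theorem~\ref{thm:explicit} for the last statement. Given $x$, construct a circuit whose satisfying assignments correspond bijectively to the $R$-witnesses of $x$. Introduce a variable for each gate, with clauses that define it from its inputs, and require the output to be true. Apply Theorem~\ref{thm:HMRS} to this formula. The result is a planar 3CNF formula with exactly $\#R(x)$ satisfying assignments.

Next write $x$ in a prefix-free code. For each bit of the code, introduce a new variable and a one-literal clause that sets the variable to that bit. Place these clauses first, in order, and call the resulting formula $F_x$. The new clauses affect neither planarity nor the number of satisfying assignments.

Let $\mathcal C=\{F_x: x\in\bits^*\}$. To test membership, read $x$ from the first clauses and recompute $F_x$. This proves (1). The map $x\mapsto F_x$ proves (2). Since $x$ can be recovered from $F_x$, the bounds for $\#R$ carry over to counting on $\mathcal C$.
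\end{proof}

Applying the same transformation to $R_s$, with a random seed, gives an unconditional statement.

\begin{corollary}
There is a randomized polynomial time map from $m$-circuits to planar 3CNF formulas that always preserves satisfiability and has the following property. With probability at least $1-2^{-m}$ over its random bits, every satisfiable $m$-circuit is mapped to a formula whose number of satisfying assignments is a power of two.
\end{corollary}

\section{The range of counting versions}\label{sec:range}

The counting version of an $\NP$-complete relation is in $\SP$ and is $\NP$-hard. When good seeds are explicit, nothing more can be deduced about its Turing degree.

\begin{theorem}\label{thm:degrees}
Suppose that good seeds are explicit. For every $g\in\SP$ with $\NP\subseteq\PT^g$, there is a witness relation $R'$ for circuit satisfiability such that $\#R'$ and $g$ are polynomial time Turing equivalent.
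\end{theorem}
\begin{proof}
Let $R$ be the relation that Theorem~\ref{thm:explicit} gives for circuit satisfiability. For a string $y$, let $E_y$ be a satisfiable circuit that can be built from $y$, and from which $y$ can be recovered, in polynomial time. Since $\SP$ is closed under sums and products, there is a witness relation $R'$ with
\[
\#R'(E_y)=\#R(E_y)\,(1+g(y)),\qquad \#R'(C)=\#R(C)\ \text{ for all other }C .
\]
Then $L(R')=L(R)$. As $\#R\in\FP^{\NP}\subseteq\FP^g$, we have $\#R'\in\FP^g$. Conversely, an oracle for $\#R'$ decides $\NP$, so it can be used to compute $\#R(E_y)$. This number is positive, and $g(y)=\#R'(E_y)/\#R(E_y)-1$.
\end{proof}

In all our constructions the count takes polynomially many values at each length, and an $\NP$ oracle is needed to choose among them. For faithful relations this choice cannot be eliminated. The proof adapts the tournament argument of \cite{HNOS96}.

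\begin{proposition}\label{prop: limit}
Let $R$ be faithful to the usual relation for circuit satisfiability. Suppose that some $K\in\FP/\poly$ satisfies $\#R(C)=K(C)$ for all satisfiable $C$. Then $\NP\subseteq\mathsf{coNP}/\poly$.
\end{proposition}
\begin{proof}
For each unordered pair $\{C,C'\}$ of distinct $n$-circuits, build a circuit $E$ that uses one additional input to choose which of the two to evaluate. Each $R$-witness for $E$ yields a satisfying assignment of $E$, and so \emph{points to} one of $C$ and $C'$, which is then satisfiable. For satisfiable $C$ and $C'$, say that $C$ \emph{beats} $C'$ if at least half of the witnesses point to $C$.

In every pair, at least one circuit beats the other. So in any nonempty set of satisfiable circuits, some member is beaten by at least half of the others. Greedy selection gives a set $\mathcal A$ of at most $n+1$ satisfiable $n$-circuits such that every satisfiable $n$-circuit outside $\mathcal A$ beats a member of $\mathcal A$.

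Take $\mathcal A$ as advice, and let $C\notin\mathcal A$. For $C'\in\mathcal A$, the circuit $E$ is satisfiable and has exactly $K(E)$ witnesses. If $C$ is unsatisfiable, then for every $C'\in\mathcal A$ all of them point to $C'$. If $C$ is satisfiable, then for some $C'\in\mathcal A$ at most $K(E)/2$ of them do. The lower bound protocol of Goldwasser and Sipser \cite{GS86} separates these cases. Hence unsatisfiability is in $\mathsf{AM}/\poly=\NP/\poly$.
\end{proof}

\section{Conclusions and open problems}\label{sec:concl}

Under the measure hypothesis and non-collapse of the polynomial hierarchy, the question of Valiant and Vazirani has a negative answer, and the counterexample is a restriction of planar {\sc 3Sat}. For nonuniform verifiers the measure hypothesis is not needed, and relative to a random oracle neither hypothesis is needed. In particular, Theorem~\ref{thm:oracle} shows that no relativizing argument can derive $\SP$-hardness of counting from $\NP$-completeness, even when the hierarchy is infinite. We close with three questions.
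\begin{enumerate}
\item Does a uniform counterexample follow from the standard derandomization assumptions? The seeds that are not good form a $\Sigma_2^p$ set. So if $\mathsf E$ requires exponential size circuits with $\Sigma_2^p$ oracle gates, the generator of Klivans and van Melkebeek \cite{KvM02} lists polynomially many seeds that include a good one. This reduces the advice in Corollary~\ref{cor:advice} to $O(\log n)$ bits. We do not know how to remove those bits.

\item Is there a natural $\NP$-complete problem, planar or not, whose counting version lies in the polynomial hierarchy?

\item How few distinct values can the counting version of a faithful relation take on inputs of one length? Polynomially many suffice, and by Proposition~\ref{prop: limit} a single nonzero value does not, unless $\NP\subseteq\mathsf{coNP}/\poly$.
\end{enumerate}

\begin{thebibliography}{99}\small

\bibitem{BGP00} M.~Bellare, O.~Goldreich, and E.~Petrank, \emph{Uniform generation of NP-witnesses using an NP-oracle}, Inform. and Comput., 163 (2000), pp.~510--526.

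\bibitem{BR94} M.~Bellare and J.~Rompel, \emph{Randomness-efficient oblivious sampling}, in Proc. 35th IEEE FOCS, 1994, pp.~276--287.

\bibitem{BHR00} B.~Borchert, L.~A. Hemaspaandra, and J.~Rothe, \emph{Restrictive acceptance suffices for equivalence problems}, LMS J. Comput. Math., 3 (2000), pp.~86--95.

\bibitem{Bu13} A.~A. Bulatov, \emph{The complexity of the counting constraint satisfaction problem}, J. ACM, 60 (2013), article 34.

\bibitem{CH90} J.-Y. Cai and L.~A. Hemachandra, \emph{On the power of parity polynomial time}, Math. Systems Theory, 23 (1990), pp.~95--106.

\bibitem{DKMW13} H.~Dell, V.~Kabanets, D.~van Melkebeek, and O.~Watanabe, \emph{Is Valiant--Vazirani's isolation probability improvable?}, Comput. Complexity, 22 (2013), pp.~345--383.

\bibitem{FHT97} S.~Fischer, L.~A. Hemaspaandra, and L.~Torenvliet, \emph{Witness-isomorphic reductions and local search}, in Complexity, Logic, and Recursion Theory, Marcel Dekker, 1997, pp.~207--223.

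\bibitem{GS86} S.~Goldwasser and M.~Sipser, \emph{Private coins versus public coins in interactive proof systems}, in Proc. 18th ACM STOC, 1986, pp.~59--68.

\bibitem{HRST17} J.~H{\aa}stad, B.~Rossman, R.~A. Servedio, and L.-Y. Tan, \emph{An average-case depth hierarchy theorem for Boolean circuits}, J. ACM, 64 (2017), article 35.

\bibitem{HNOS96} L.~A. Hemaspaandra, A.~V. Naik, M.~Ogihara, and A.~L. Selman, \emph{Computing solutions uniquely collapses the polynomial hierarchy}, SIAM J. Comput., 25 (1996), pp.~697--708.

\bibitem{HMRS98} H.~B. Hunt~III, M.~V. Marathe, V.~Radhakrishnan, and R.~E. Stearns, \emph{The complexity of planar counting problems}, SIAM J. Comput., 27 (1998), pp.~1142--1167; arXiv:cs/9809017.

\bibitem{IM09} R.~Impagliazzo and P.~Moser, \emph{A zero-one law for RP and derandomization of AM if NP is not small}, Inform. and Comput., 207 (2009), pp.~787--792.

\bibitem{KL80} R.~M. Karp and R.~J. Lipton, \emph{Some connections between nonuniform and uniform complexity classes}, in Proc. 12th ACM STOC, 1980, pp.~302--309.

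\bibitem{KM96} S.~M. Kautz and P.~B. Miltersen, \emph{Relative to a random oracle, NP is not small}, J. Comput. System Sci., 53 (1996), pp.~235--250.

\bibitem{KvM02} A.~R. Klivans and D.~van Melkebeek, \emph{Graph nonisomorphism has subexponential size proofs unless the polynomial-time hierarchy collapses}, SIAM J. Comput., 31 (2002), pp.~1501--1526.

\bibitem{Li82} D.~Lichtenstein, \emph{Planar formulae and their uses}, SIAM J. Comput., 11 (1982), pp.~329--343.

\bibitem{LM26} C.~Liu and B.~Meng, \emph{A dichotomy for planar graph homomorphisms with nonnegative weights}, arXiv:2610.05412, 2026.

\bibitem{Li09} N.~Livne, \emph{A note on \#P-completeness of NP-witnessing relations}, Inform. Process. Lett., 109 (2009), pp.~259--261.

\bibitem{Lu92} J.~H. Lutz, \emph{Almost everywhere high nonuniform complexity}, J. Comput. System Sci., 44 (1992), pp.~220--258.

\bibitem{LM96} J.~H. Lutz and E.~Mayordomo, \emph{Cook versus Karp--Levin: Separating completeness notions if NP is not small}, Theoret. Comput. Sci., 164 (1996), pp.~141--163.

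\bibitem{Sh90} V.~Shoup, \emph{New algorithms for finding irreducible polynomials over finite fields}, Math. Comp., 54 (1990), pp.~435--447.

\bibitem{Si77} J.~Simon, \emph{On the difference between one and many}, in Proc. 4th ICALP, Lecture Notes in Comput. Sci. 52, Springer, 1977, pp.~480--491.

\bibitem{Ta93} J.~Tarui, \emph{Probabilistic polynomials, AC$^0$ functions and the polynomial-time hierarchy}, Theoret. Comput. Sci., 113 (1993), pp.~167--183.

\bibitem{To91} S.~Toda, \emph{PP is as hard as the polynomial-time hierarchy}, SIAM J. Comput., 20 (1991), pp.~865--877.

\bibitem{TO92} S.~Toda and M.~Ogiwara, \emph{Counting classes are at least as hard as the polynomial-time hierarchy}, SIAM J. Comput., 21 (1992), pp.~316--328.

\bibitem{TV00} L.~Trevisan and S.~Vadhan, \emph{Extracting randomness from samplable distributions}, in Proc. 41st IEEE FOCS, 2000, pp.~32--42.

\bibitem{Va79} L.~G. Valiant, \emph{The complexity of enumeration and reliability problems}, SIAM J. Comput., 8 (1979), pp.~410--421.

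\bibitem{VV86} L.~G. Valiant and V.~V. Vazirani, \emph{NP is as easy as detecting unique solutions}, Theoret. Comput. Sci., 47 (1986), pp.~85--93.

\end{thebibliography}

\end{document}
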